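\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short derivation of the probability \\ that a critical random graph is planar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noy, Ravelomanana and Ru\'e expressed the limit
$$
p(\lambda)=\lim_{n\to\infty}\Pr\left\{G\left(n,\tfrac n2(1+\lambda n^{-1/3})\right)\hbox{ is planar}\right\}
$$
as an explicit series, and found that $p(0)\approx0.99780$. Their proof rests on the structure theorem for the critical random graph and on a saddle-point estimate. We give a proof that needs neither. There are only exponentially many planar kernels of a given excess, and this is enough to pass to the limit in an exact formula by dominated convergence. The same argument covers the extension to minor-closed classes.
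\end{abstract}

\section{Introduction}

Let $G(n,M)$ be chosen uniformly among the graphs with vertex set $\{1,\dots,n\}$ and $M$ edges. It loses planarity in the critical window $M=\frac n2(1+\lambda n^{-1/3})$, $\lambda\in\mathbb R$. Erd\H os and R\'enyi \cite{ER} conjectured that for $\lambda=0$ the probability of planarity has a limit other than $0$ and $1$. This was confirmed for every $\lambda$ by \L uczak, Pittel and Wierman \cite{LPW}, and the limit $p(\lambda)$ was determined by Noy, Ravelomanana and Ru\'e~\cite{NRR}.

Their answer involves the following notions. The \emph{excess} of a graph with $v$ vertices and $q$ edges is $q-v$. Its \emph{core} is its largest subgraph with all degrees at least two. Its \emph{kernel} is the multigraph that remains when we discard the components of the core that are cycles and suppress the vertices of degree two. The core and the kernel may be empty. They have the same excess, and each is planar exactly when the original graph is. The main theorem of \cite{NRR} states that
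$$
p(\lambda)=\sum_{r\ge0}\sqrt{2\pi}\,g_r\,A(3r+\tfrac12,\lambda),
$$
where $(2r)!\,g_r$ is the weighted number of cubic planar multigraphs on $2r$ vertices, and
\begin{equation}\label{eq:A}
A(y,\lambda)=\frac{e^{-\lambda^3/6}}{3^{(y+1)/3}}\sum_{k\ge0}
\frac{\bigl(\frac12 3^{2/3}\lambda\bigr)^k}{k!\,\Gamma\bigl((y+1-2k)/3\bigr)} .
\end{equation}

The proof in \cite{NRR} has two substantial ingredients.
\begin{enumerate}
\item The structure theorem of \cite{LPW}: the kernel is cubic with probability tending to one, and its size is bounded in probability. This disposes of the other kernels and justifies summing the limits over~$r$.
\item The saddle-point estimate of Janson, Knuth, \L uczak and Pittel \cite[Lemma~3]{JKLP}, which gives the limit for each fixed $r$.
\end{enumerate}
We replace the first by the elementary fact that there are at most $9^{6r}$ unlabelled planar kernels of excess $r$. The probability of planarity is exactly a sum over $r$ of Cauchy integrals, and we take all of them on the same circle $|u|=\exp(-an^{-1/3})$. We do not look for a saddle point: $a$ is just a large constant. Each unit of excess then costs a factor of order $a^{-3}$, which beats the number of kernels, so the sum is dominated by a geometric series. Non-cubic kernels vanish in the termwise limit. Of the second ingredient, only a Taylor expansion and the inequality $1+x\le e^x$ remain.

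The decomposition into kernel, paths and trees goes back to Wright \cite{Wright}. The change of variable, the scaling of the contour and the integral form of $A$ come from Flajolet, Knuth and Pittel \cite{FKP} and from \cite{JKLP}; Lemmas \ref{le:count}--\ref{le:hankel} are pared-down versions of their computations, proved here in full. The first ingredient above can also be derived from the second, together with the identity, verified in \cite{JKLP}, that the limits for all cubic kernels add up to one. We do not need that identity either. Closest in spirit to our argument is the work of Kang and \L uczak \cite{KL}, who also exploit the exponential growth of planar kernels. They obtain it by singularity analysis, compare non-cubic kernels with cubic ones, and estimate multiple sums, in a much wider range of $M$. Our contribution is the observation that in the window a crude bound and the choice of $a$ do all this work.

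Section \ref{sec:prelim} contains the lemmas. Section \ref{sec:cubic} gives equations for the numbers $g_r$, and is needed only for the decimal value of $p(0)$. In Section \ref{sec:main} we prove the theorem and extend it to minor-closed classes.

Let us remark that it is essential to restrict to planar graphs from the start. The weighted number of \emph{all} cubic kernels, divided by $(2r)!$, grows factorially in $r$, and no constant $a$ compensates for this. Thus the structure theorem is bypassed, and we do not reprove it.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and labelled, multigraphs may have loops and parallel edges, and generating functions are exponential. We use the classical series (see \cite{FS})
$$
T(z)=ze^{T(z)},\qquad U(z)=T(z)-\frac{T(z)^2}2,\qquad
\exp\Bigl(\sum_{k\ge3}\frac{u^k}{2k}\Bigr)=\frac{e^{-u/2-u^2/4}}{\sqrt{1-u}},
$$
which count rooted trees, unrooted trees and disjoint unions of cycles. Complex powers take their principal values.

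Let $\mathcal K_r$ be the set of planar kernels of excess $r$, that is, of planar multigraphs of excess $r$ with all degrees at least three. The set $\mathcal K_0$ consists of the empty multigraph. We write $v=v(K)$ and $q=q(K)$ for the numbers of vertices and edges of $K\in\mathcal K_r$. Since $2q\ge3v$,
\begin{equation}\label{eq:cubic}
v\le 2r\quad\hbox{and}\quad q\le3r,\quad\hbox{each with equality if and only if $K$ is cubic.}
\end{equation}
As in \cite{JKLP,NRR}, the \emph{weight} $w(K)$ is the product of a factor $1/2$ for each loop and a factor $1/j!$ for each edge or loop of multiplicity $j$. We put
$$
g_r=\frac1{(2r)!}\sum_{K\in\mathcal K_r\ \mathrm{cubic}}w(K).
$$
The first lemma uses the familiar encoding of a plane graph by a walk around a spanning tree; see \cite{Mullin,Turan}.

\begin{lemma}\label{le:few}
With $\kappa=9^6$, we have $\sum_{K\in\mathcal K_r}w(K)/v!\le\kappa^r$ for all $r\ge0$.
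\end{lemma}

\begin{proof}
As $w(K)\le1$, the sum is at most the number of isomorphism classes in $\mathcal K_r$. Draw a component of $K$ in the plane and walk around one of its spanning trees. Write an opening or closing parenthesis on the first or second passage along a tree edge, and an opening or closing square bracket on meeting the first or second end of any other edge. Since edges do not cross, each of the two systems is well nested, so the word determines the component up to isomorphism. Concatenate the words of the components, underlining the first letter of each. This describes $K$ by $2q\le6r$ letters from an alphabet of eight. Padding with blanks, we get at most $9^{6r}$ descriptions.
\end{proof}

Let $C_r(u)$ be the generating function of planar cores of excess $r$.

\begin{lemma}\label{le:core}
In the disc $|u|<1$ we have
$$
|C_r(u)|\le\frac{\kappa^r}{(1-|u|)^{3r+1/2}}
\qquad\hbox{and}\qquad
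\lim_{u\to1}\,(1-u)^{3r+1/2}\,C_r(u)=e^{-3/4}g_r .
$$
\end{lemma}

\begin{proof}
Number and orient the edges of $K\in\mathcal K_r$, and insert a sequence of $\ell_i\ge0$ new labelled vertices in the $i$th edge. Let $S_K(u)=\sum u^{\ell_1+\dots+\ell_q}$, summed over the vectors for which the result is simple. Each resulting simple graph arises $1/w(K)$ times, once for each way of permuting parallel edges and reversing loops. Adding the cycle components gives
$$
C_r(u)=\frac{e^{-u/2-u^2/4}}{\sqrt{1-u}}\sum_{K\in\mathcal K_r}\frac{w(K)}{v!}\,u^{v}S_K(u).
$$
Now $|C_r(u)|\le C_r(|u|)$ and $S_K(|u|)\le(1-|u|)^{-q}\le(1-|u|)^{-3r}$, so the bound follows from Lemma~\ref{le:few}.

Whether the result is simple depends only on the numbers $\min(\ell_i,2)$, and it is simple when they all equal $2$. Hence $S_K(u)=u^{2q}(1-u)^{-q}+O(|1-u|^{1-q})$ as $u\to1$. By \eqref{eq:cubic}, $(1-u)^{3r}S_K(u)$ tends to $1$ if $K$ is cubic and to $0$ otherwise. Since $\mathcal K_r$ is finite, the limit follows.
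\end{proof}

From now on $\lambda$ is fixed, $n$ is large, and $M$ is an integer with $M=\frac n2\bigl(1+(\lambda+o(1))n^{-1/3}\bigr)$. We set
\begin{equation}\label{eq:notation}
m=n-M,\qquad \nu=n^{-1/3},\qquad a=4\kappa^{1/3}+|\lambda|,\qquad s=a+it,\qquad u=e^{-s\nu}.
\end{equation}
As $t$ runs over $[-\pi/\nu,\pi/\nu]$, the point $u$ goes once around the circle of radius $\rho=e^{-a\nu}$.

\begin{lemma}\label{le:count}
The probability that $G(n,M)$ is planar equals
\begin{equation}\label{eq:exact}
\frac{c_n}{2\pi}\sum_{r\ge0}\int_{-\pi/\nu}^{\pi/\nu}\psi_n(u)\,\phi_{n,r}(u)\,dt,
\end{equation}
where
\begin{gather*}
c_n=\frac{n!\,e^n}{\sqrt n\;2^m\,m!}\binom{\binom n2}{M}^{-1},\qquad
\psi_n(u)=(2u-u^2)^m\,e^{n(u-1)}\,u^{-n},\\
\phi_{n,r}(u)=\nu^{-1/2}\,\frac{m!}{(m+r)!}\Bigl(u-\frac{u^2}2\Bigr)^r(1-u)\,C_r(u).
\end{gather*}
\end{lemma}

\begin{proof}
A graph consists of its core, a rooted tree at each vertex of the core, and some tree components. If the core has excess $r$ and the whole graph has excess $-m$, there are $m+r$ tree components. So the number of planar graphs with $n$ vertices and $M$ edges is
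$$
n!\sum_{r\ge0}[z^n]\frac{U(z)^{m+r}}{(m+r)!}\,C_r(T(z))
=\sum_{r\ge0}\frac{n!}{2\pi i}\oint\frac{(u-u^2/2)^{m+r}}{(m+r)!}\,C_r(u)\,\frac{e^{nu}}{u^n}\,(1-u)\,\frac{du}u ,
$$
by Cauchy's formula and the substitution $z=ue^{-u}$. The integrands are analytic for $0<|u|<1$, so we may integrate over $|u|=\rho$, where $du/(2\pi iu)$ becomes the measure $\nu\,dt/2\pi$. Divide by the number of all graphs with $n$ vertices and $M$ edges, and use $\nu^{3/2}=1/\sqrt n$.
\end{proof}

\begin{lemma}\label{le:limits}
As $n\to\infty$:
\begin{itemize}
\item[\rm(i)] $c_n\to\sqrt{2\pi}\,e^{3/4-\lambda^3/6}$;
\item[\rm(ii)] $\psi_n(u)\to e^{s^3/3+\lambda s^2/2}$ for each fixed $t$;
\item[\rm(iii)] $\psi_n(u)=O(e^{-at^2/5})$, uniformly for $|t|\le\pi/\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have
$$
\binom{\binom n2}{M}=\frac{(n^2/2)^M}{M!}\prod_{j=0}^{M-1}\Bigl(1-\frac1n-\frac{2j}{n^2}\Bigr)\sim e^{-3/4}\,\frac{(n^2/2)^M}{M!}.
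$$
Write $M=\frac n2(1+\varepsilon)$ and $m=\frac n2(1-\varepsilon)$, so that $n\varepsilon^3\to\lambda^3$. By Stirling's formula,
$$
\frac{c_n}{\sqrt{2\pi}\,e^{3/4}}\sim\Bigl(\frac2n\Bigr)^{M-m}\frac{M!}{m!}
\sim\frac{(1+\varepsilon)^M}{(1-\varepsilon)^m}\,e^{-n\varepsilon}
=\exp\Bigl(-\frac{n\varepsilon^3}6+O(n\varepsilon^4)\Bigr).
$$

(ii) Put $\delta=1-u\sim s\nu$. Then
$$
\psi_n(u)=(1-\delta^2)^m e^{-n\delta}(1-\delta)^{-n}
=\exp\Bigl(\frac{n\varepsilon\delta^2}2+\frac{n\delta^3}3+O(n|\delta|^4)\Bigr).
$$

(iii) Put $h=\rho-\Re u=\rho(1-\cos t\nu)\ge2\rho\,t^2\nu^2/\pi^2$. Since $|2-u|^2=(2-\rho)^2+4h$,
$$
\frac{|\psi_n(u)|}{\psi_n(\rho)}=e^{-nh}\Bigl(1+\frac{4h}{(2-\rho)^2}\Bigr)^{m/2}
\le\exp\Bigl(-h\Bigl[n-\frac{2m}{(2-\rho)^2}\Bigr]\Bigr).
$$
The square bracket does not depend on $t$ and equals $(2a+\lambda+o(1))\nu^{-2}$. The claim follows because $2a+\lambda>a$, $2\rho/\pi^2>1/5$ for large $n$, and $\psi_n(\rho)$ is bounded by (ii).
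\end{proof}

The last lemma is Hankel's formula $1/\Gamma(b)=\frac1{2\pi i}\int\zeta^{-b}e^\zeta\,d\zeta$ in another variable. In that formula the path comes from $-\infty$, circles the origin counterclockwise and returns to $-\infty$.

\begin{lemma}\label{le:hankel}
For every real $y$,
$$
A(y,\lambda)=\frac{e^{-\lambda^3/6}}{2\pi}\int_{-\infty}^\infty s^{1-y}\,e^{s^3/3+\lambda s^2/2}\,dt .
$$
\end{lemma}

\begin{proof}
If $a\le\sigma\le|t|/\sqrt3$, then the real part of $(\sigma+it)^3/3$ is at most $-8at^2/9$. So in the integral of $s^{1-y}e^{s^3/3}$ along $\Re s=a$, the two parts with $|t|\ge a\sqrt3$ may be moved onto the rays $\arg s=\pm\pi/3$. Then $\zeta=s^3/3$ follows Hankel's path, and
$$
\frac1{2\pi}\int_{-\infty}^\infty s^{1-y}e^{s^3/3}\,dt
=\frac1{2\pi i}\int(3\zeta)^{-(y+1)/3}e^\zeta\,d\zeta=\frac{3^{-(y+1)/3}}{\Gamma((y+1)/3)} .
$$
Expand $e^{\lambda s^2/2}$ in powers of $s$ and apply this with $y-2k$ in place of $y$, to obtain \eqref{eq:A}. Termwise integration is valid since $|e^{s^3/3}|\,e^{|\lambda s^2|/2}=O(e^{-at^2/2})$.
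\end{proof}

\section{Cubic planar kernels}\label{sec:cubic}

To evaluate $p(0)$ numerically we need the coefficients of $G(x)=\sum_r g_rx^r$. The next lemma is a condensed form of the system of Kang and \L uczak \cite{KL}, as corrected in \cite{NRR}. We derive it from the standard decomposition of rooted cubic graphs \cite{BKLM} and from Tutte's enumeration of triangulations~\cite{Tutte}. In dual form the latter says that rooted 3-connected cubic planar maps, together with the triple edge, have ordinary generating function
\begin{equation}\label{eq:tutte}
\theta(1-2\theta)=\tau+\tau^2+3\tau^3+\cdots,\qquad\hbox{where }\tau=\theta(1-\theta)^3
\end{equation}
and $\tau$ marks half the number of vertices.

\begin{lemma}\label{le:system}
Let $\theta,Y,W$ be the power series in $x$ determined by $\theta(0)=0$, $Y(0)=1$ and
$$
xY^3=\theta(1-\theta)^3,\qquad Y^2=1+2\theta-\tfrac{19}4\theta^2+2\theta^3,\qquad W=Y+\tfrac14xW^2 .
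$$
Then $6xG'=(W-1)\,G$.
\end{lemma}

\begin{proof}
The sum of $w(K)/v!$ over an isomorphism class is $1/|\mathrm{Aut}\,K|$, where automorphisms act on half-edges. A \emph{network} is a connected cubic planar multigraph with an oriented root edge. We count networks up to isomorphism, with weight $x^{v/2}$ divided by the number of automorphisms fixing the root. A network whose root has been cut open can be substituted for an edge of another multigraph. We also allow a trivial network of weight $1$, a loop without vertices, whose substitution changes nothing. Since $\log G$ counts connected multigraphs, networks are counted by $W=1+6xG'/G$. Let $Y$ count those whose root is not a bridge.

One side of a bridge is obtained from a network by placing a new vertex on the root and forgetting the orientation, so it is counted by $x^{1/2}W/2$. Hence networks rooted at a bridge are counted by $xW^2/4$, which is the third equation, and non-trivial networks rooted at a loop by $xW/2$.

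Take a network counted by $Y$, cut its root open, and cut all bridges separating the two ends. It splits into a sequence of irreducible networks, which are therefore counted by $1-1/Y$. An irreducible network is either rooted at a loop, or arises uniquely from a rooted triple edge or a rooted 3-connected cubic planar graph by substituting networks counted by $Y$ for the non-root edges (see \cite{BKLM} and \cite[Section~3.1]{KL}). The latter networks are counted by \eqref{eq:tutte} with $\tau=xY^3$, divided by $2Y$. Indeed, the root is not substituted, the rooted triple edge has two automorphisms, and a 3-connected planar graph has two embeddings by Whitney's theorem. This gives the first equation, and also $1-1/Y=xW/2+\theta(1-2\theta)/(2Y)$, that is,
\begin{equation}\label{eq:W}
Y(1-\tfrac12xW)=1+\tfrac12\theta-\theta^2 .
\end{equation}
By the third equation, the square of the left side is $Y^2-xY^3$. Hence $Y^2=(1+\frac12\theta-\theta^2)^2+\theta(1-\theta)^3$, which is the second equation.
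\end{proof}

Comparing coefficients gives
$$
G(x)=1+\frac5{24}x+\frac{385}{1152}x^2+\frac{83933}{82944}x^3+\frac{35002561}{7962624}x^4+\cdots,
$$
and the next values, to five significant digits, are
$$
\begin{array}{c|cccccccc}
r&5&6&7&8&9&10&11&12\\ \hline
g_r&24.098&154.86&1114.3&8716.5&72659&6.3658\cdot10^5&5.8043\cdot10^6&5.4680\cdot10^7
\end{array}
$$

We also record a bound on the remaining coefficients. For $0\le\theta<1/4$ the first two equations give
$$
\frac{dx}{d\theta}=(1-\theta)^2(1-4\theta)\bigl(1-\theta+\tfrac12\theta^2-\tfrac14\theta^3\bigr)Y^{-5}>0,
$$
and $\theta=1/4$ corresponds to $x_0=54/79^{3/2}$. By \eqref{eq:W}, $W$ continues analytically along $[0,x_0)$ and tends to $79(2\sqrt{79}-17)/54$ at $x_0$. Its coefficients are non-negative, so by Pringsheim's theorem and monotone convergence its series converges at $x_0$ to that value. Put $\omega=(W(x_0)-1)/6=0.022638\ldots$. Then $\log G(x_0)\le\omega$, and so $\sum_r rg_rx_0^r=\omega\, G(x_0)\le\omega e^\omega<0.02316$. The terms with $r\le12$ add up to more than $0.02286$, whence
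\begin{equation}\label{eq:tail}
\sum_{r\ge13}rg_rx_0^r<0.0003 .
\end{equation}

\section{Probability of planarity and minor-closed classes}\label{sec:main}

It remains to let $n\to\infty$ in \eqref{eq:exact}.

\begin{theorem}[Noy, Ravelomanana and Ru\'e]\label{th:planar}
Let $\lambda$ be real and $M=\frac n2\bigl(1+(\lambda+o(1))n^{-1/3}\bigr)$. The probability that $G(n,M)$ is planar converges to
$$
p(\lambda)=\sum_{r\ge0}\sqrt{2\pi}\,g_r\,A(3r+\tfrac12,\lambda).
$$
In particular,
$$
p(0)=\sum_{r\ge0}\sqrt{\frac23}\Bigl(\frac43\Bigr)^r g_r\,\frac{r!}{(2r)!}=0.99780\ldots
$$
\end{theorem}

\begin{proof}
For fixed $r$ and $t$ we have $1-u\sim s\nu$ and $\frac{m!}{(m+r)!}(u-u^2/2)^r\sim n^{-r}=\nu^{3r}$. The limit in Lemma~\ref{le:core} therefore gives
$$
\phi_{n,r}(u)\to e^{-3/4}\,g_r\,s^{1/2-3r}.
$$
Once $n$ is large, for all $t$ we have $|1-u|\le|s|\nu$, $\;1-|u|\ge a\nu/2$ and $|u-u^2/2|/m\le4\nu^3$. The bound in Lemma \ref{le:core} then gives, for all $r$ and $t$,
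$$
|\phi_{n,r}(u)|\le\nu^{-1/2}\,(4\nu^3)^r\,|s|\nu\,\frac{\kappa^r}{(a\nu/2)^{3r+1/2}}
=|s|\sqrt{\frac2a}\,\Bigl(\frac{32\kappa}{a^3}\Bigr)^r\le\frac{|s|}{2^r},
$$
by the choice of $a$ in \eqref{eq:notation}. By Lemma \ref{le:limits}(iii), the integrand in \eqref{eq:exact} is thus bounded by a constant times $2^{-r}|s|\,e^{-at^2/5}$, which is summable in $r$ and integrable in $t$. By dominated convergence and Lemma~\ref{le:limits}(i),(ii), the probability tends to
$$
\sum_{r\ge0}\sqrt{2\pi}\,g_r\,\frac{e^{-\lambda^3/6}}{2\pi}\int_{-\infty}^\infty s^{1/2-3r}\,e^{s^3/3+\lambda s^2/2}\,dt ,
$$
and this is the stated series by Lemma \ref{le:hankel}.

For $\lambda=0$ the coefficient of $g_r$ is
$$
\beta_r=\frac{\sqrt{2\pi}}{3^{r+1/2}\,\Gamma(r+\frac12)}=\sqrt{\frac23}\Bigl(\frac43\Bigr)^r\frac{r!}{(2r)!}.
$$
The values in Section \ref{sec:cubic} give $0.997801<\sum_{r\le12}\beta_rg_r<0.997803$. Since $\beta_{r+1}/\beta_r=2/(6r+3)$, the sequence $\beta_r/(rx_0^r)$ decreases for $r\ge13$, and at $r=13$ it is less than $0.013$. By \eqref{eq:tail}, the remaining terms add up to less than $4\cdot10^{-6}$.
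\end{proof}

The derivation of the formula used two properties of planarity: it depends only on the isomorphism class of the kernel, and Lemma \ref{le:few} holds for some $\kappa\ge1$. Hence the second theorem of \cite{NRR} follows as well. For this extension we use a result of Norine, Seymour, Thomas and Wollan \cite{NSTW}: a minor-closed class that does not contain all graphs has at most $c^v\,v!$ members on $\{1,\dots,v\}$, for some constant $c$.

\begin{theorem}
Let $\mathcal G$ be the class defined by excluding the 3-connected graphs $H_1,\dots,H_k$ as minors, where $k\ge1$. Let $(2r)!\,h_r$ be the weighted number of cubic multigraphs on $2r$ vertices without these minors. For $M$ as in Theorem \ref{th:planar},
$$
\lim_{n\to\infty}\Pr\{G(n,M)\in\mathcal G\}=\sum_{r\ge0}\sqrt{2\pi}\,h_r\,A(3r+\tfrac12,\lambda),
$$
and this limit lies strictly between $0$ and $1$.
\end{theorem}

\begin{proof}
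Each $H_i$ is simple with minimum degree at least three, so it is a minor of a graph exactly when it is a minor of its kernel. A kernel of excess $r$ is specified by its underlying simple graph and by at most $5r$ multiplicities of edges and loops, with sum at most $3r$. There are at most $\binom{8r}{3r}\le2^{8r}$ choices for the multiplicities. So the sum in Lemma \ref{le:few}, taken over the kernels without the excluded minors, is at most $2^{8r}\sum_{v\le2r}c^v\le(256(1+c)^2)^r$. The formula now follows as before.

For $y>1$, insert $s^{1-y}=\Gamma(y-1)^{-1}\int_0^\infty\xi^{y-2}e^{-s\xi}\,d\xi$ in Lemma \ref{le:hankel} and take $s+\lambda/2$ as the new variable. The inner integral is then the standard one for the Airy function, which is positive on $[0,\infty)$, and
$$
A(y,\lambda)=\frac{e^{-\lambda^3/12}}{\Gamma(y-1)}\int_0^\infty\xi^{y-2}\,e^{\lambda\xi/2}\,\mathrm{Ai}\bigl(\xi+\tfrac14\lambda^2\bigr)\,d\xi>0 .
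$$
Also $A(\frac12,\lambda)\ge0$, as we see by allowing only the empty kernel. Since $h_1>0$, the limit is positive. Finally, split the vertices of $H_1$ to obtain a cubic graph outside $\mathcal G$, and add its isomorphism class to the allowed kernels. The formula still applies, and it gives a strictly larger limiting probability. So the original limit is less than $1$.
\end{proof}

\end{document}
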